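\documentclass{revtex4}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Efficient unitary equivalence of local and global Fourier transforms in multipartite quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multipartite system with components of arbitrary dimensions $d_0,...,d_{n-1}$ and total dimension $N$ is considered.
Its local and global Fourier transforms are classified up to unitary equivalence and an overall phase.
For odd $N$ they are always equivalent up to a sign.
Every such equivalence is shown to be efficient: the change of basis has a quantum circuit with size nearly linear in $\log N$ and depth polylogarithmic in $\log N$, with polylogarithmic dependence on the inverse error.
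This size is optimal up to logarithmic factors.
The proof diagonalises the quantum Fourier transform of any order, on the whole Hilbert space, at the same cost.
It uses a splitting of the Fourier transform by theta functions, and the four-square theorem.
For components of equal odd dimension an exact circuit without ancillas is also given, and its operator entanglement is shown to be nearly minimal across every cut of the chain.
\end{abstract}
\maketitle

\section{Introduction}

A system of $n$ qudits has two natural Fourier transforms.
The local transform $F_L$ acts on each qudit separately, and the global transform $F_G$ treats the qudits as the digits of one variable in ${\mathbb Z}(d^n)$.
Lei and Vourdas \cite{LV} proved, for odd $d$, that a unitary $U$ with $F_G=UF_LU^\dagger$ exists exactly when $d\equiv1$ or $n\equiv0,1$ (mod 4).
Their proof compares traces, and it does not construct $U$.
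Almost all unitaries need exponentially many gates, so the existence of $U$ does not tell us whether the change of basis can be performed.

One way to construct $U$ is to diagonalise both transforms.
The spectrum of the Fourier matrix $F_N$ of order $N$ is classical \cite{MP,AT}, and orthonormal eigenbases are known (e.g., \cite{GH,KK}).
On a quantum computer, functions and fractional versions of $F_N$ can be applied efficiently \cite{KR,FP}, but this does not label the states inside the four eigenspaces.
Quantum Hermite transforms \cite{JI,GKL} do produce labelled approximate eigenvectors.
The one in \cite{GKL} covers a constant fraction of the dimension, which is a power of two, with about $\log^3N$ gates.
The Zak basis \cite{Z,A1,A2} reduces $F_{qm^2}$ to blocks of size $q$, which does not help when $N$ is, for example, a prime.
We know of no earlier circuit of size polynomial in $\log N$ that diagonalises $F_N$ for general $N$.

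We prove the following:
\begin{itemize}
\item
For components of arbitrary dimensions, even or odd, we determine when two Fourier transforms are unitarily equivalent up to a phase (proposition \ref{class}).
This step is elementary.
It shows that all the inequivalent cases of \cite{LV} differ from equivalence only by an overall sign.
\item
The Fourier transform of every order, and every tensor product of such transforms, is diagonalised with error $\epsilon$ by a circuit of size $\ell\,{\rm polylog}(\ell/\epsilon)$ and depth ${\rm polylog}(\ell/\epsilon)$, where $\ell=\lceil\log_2N\rceil$.
Consequently, {\em whenever two Fourier transforms are unitarily equivalent, they are equivalent through such a circuit}.
This is our main result (proposition \ref{main}).
\item
In the setting of \cite{LV} we give an exact circuit for $U$, with $3n^2/8+O(n)$ gates and no ancillas (proposition \ref{exact}).
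Across each cut, its approximate Schmidt rank is close to the square root of that of $F_G$, and no choice of $U$ does substantially better (proposition \ref{ent}).
The same lower bound shows that the size in the main result is nearly optimal.
\end{itemize}

Section II fixes the notation and states the known results that we use.
Section III contains the classification.
In section IV we decompose the global Fourier transform, and in section V we prove the main result.
Section VI treats components of equal odd dimension.
Examples follow in section VII, and a discussion in section VIII.

\section{Background}

\subsection{Local and global Fourier transforms}

We regard vectors in the $d$-dimensional space $H(d)$ as functions on ${\mathbb Z}$ with period $d$, with the norm taken over one period.
We write $\omega_d(\alpha)=\exp(2\pi i\alpha/d)$ for all real $\alpha$.
Halves in the argument are ordinary fractions and not modular inverses.
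The Fourier transform and the displacement operators are
\begin{eqnarray}
(F_df)(j)=\frac{1}{\sqrt d}\sum_{k\in{\mathbb Z}(d)}\omega_d(jk)f(k);\;\;\;(Xf)(j)=f(j-1);\;\;\;(Zf)(j)=\omega_d(j)f(j).
\end{eqnarray}
Since $(F_d^2f)(j)=f(-j)$, we have $F_d^4={\bf 1}$ and ${\rm Tr}F_d^2=\gcd(2,d)$.
The Gauss sum gives \cite{AT}
\begin{eqnarray}\label{gauss}
{\rm Tr}F_d=1+i,\;1,\;0,\;i\;\;\;{\rm for}\;\;\;d\equiv0,\;1,\;2,\;3\;\;({\rm mod}\;4).
\end{eqnarray}
For ${\bf d}=(d_0,...,d_{n-1})$ with $d_r\ge2$ and $N=d_0\cdots d_{n-1}$, let
\begin{eqnarray}
F({\bf d})=F_{d_0}\otimes...\otimes F_{d_{n-1}}.
\end{eqnarray}
The local transform is $F_L=F({\bf d})$.
The global transform $F_G=F_N$ corresponds to the factorisation $(N)$ with one factor.
It acts on the components through the map
\begin{eqnarray}\label{digits}
(j_0,...,j_{n-1})\;\leftrightarrow\;\widehat j=j_0+d_0j_1+d_0d_1j_2+...
\end{eqnarray}

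If $A$ is an $N\times N$ unitary with $A^4={\bf 1}$, its eigenvalue $i^k$ has multiplicity
\begin{eqnarray}\label{mult}
\mu_k=\frac14\left[N+2{\rm Re}(i^{-k}{\rm Tr}A)+(-1)^k{\rm Tr}A^2\right].
\end{eqnarray}
Hence $N$, ${\rm Tr}A$ and ${\rm Tr}A^2$ determine $A$ up to unitary equivalence.
We call
\begin{eqnarray}
\Lambda(A)={\bf 1}_{\mu_0}\oplus i{\bf 1}_{\mu_1}\oplus(-{\bf 1}_{\mu_2})\oplus(-i{\bf 1}_{\mu_3})
\end{eqnarray}
the sorted form of $A$.
For matrices, $\|\cdot\|$ is the operator norm.
The unitary polar factor of an invertible matrix is ${\rm pol}(G)=G(G^\dagger G)^{-1/2}$.

We use Poisson summation in the form
\begin{eqnarray}\label{poisson}
\sum_{v\in{\mathbb Z}}\exp[-\pi\alpha(v+c)^2+2\pi ivw]=\frac{1}{\sqrt\alpha}\sum_{s\in{\mathbb Z}}\exp\left[-\frac{\pi(w-s)^2}{\alpha}-2\pi ic(w-s)\right],
\end{eqnarray}
where $\alpha>0$, $c\in{\mathbb R}$ and $w\in{\mathbb C}$.

\subsection{Fast unitaries}

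Basis states are stored in binary, with one register for each component.
Circuits consist of arbitrary one- and two-qubit gates, and they may use ancillas.

\begin{definition}
A family of unitaries is {\em fast} if there is a constant $c$ with the following property.
For every member $U$, of dimension $N$, and every $0<\epsilon<1/2$, there is a circuit $C$ with
\begin{eqnarray}\label{cost}
{\rm size}=O[\ell\log^c(\ell/\epsilon)];\;\;\;{\rm depth}=O[\log^c(\ell/\epsilon)];\;\;\;\ell=\lceil\log_2N\rceil,
\end{eqnarray}
such that $\|C(\ket s\ket0)-(U\ket s)\ket0\|\le\epsilon$ for all unit vectors $\ket s$.
\end{definition}

The error bound holds for every input, and it includes the return of the ancillas to $\ket0$.
Inverses of fast unitaries are fast.
So are products and direct sums of a bounded number of them.
For a direct sum we compute which summand the input belongs to, control the gates on copies of this bit, and then erase it.
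We use three known tools.

\begin{itemize}
\item[(T1)]
Addition, comparison, multiplication and division of numbers with $O(\ell+\log(1/\epsilon))$ bits have reversible circuits within the bounds of Eq.(\ref{cost}) \cite{SS,RT,Be}.
Hence a permutation is fast if it and its inverse need a bounded number of these operations.
Phases and rotations given by trigonometric or Gaussian functions of such numbers are within the same bounds, because only $O(\log(1/\epsilon))$ bits of the reduced argument are needed.
The map in Eq.(\ref{digits}) is also fast, since the digits can be merged along a balanced binary tree.

\item[(T2)]
The $F_d$ are fast.
For $d=2^\ell$, size $O(\ell\log(\ell/\epsilon))$ and depth $O(\log\ell+\log\log(1/\epsilon))$ suffice \cite{CW}.
Other $d$ reduce to this case by Kitaev's method \cite{Ki} (see also \cite{HH}).
There $\ket j\ket0$ is mapped to $\ket jF_d\ket j$ with a uniform superposition and a phase.
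Then $j$ is erased by phase estimation of $X$ to $\ell+O(\log(1/\epsilon))$ bits.
This needs a bounded number of operations from (T1) and of Fourier transforms whose order is a power of two.

\item[(T3)]
Singular vector transformation \cite{GSLW}.
Let $C$ be a unitary and $\Pi$ a projector.
Suppose that $A=\Pi C\Pi$, as an operator on the range of $\Pi$, has all singular values at least $\delta$.
Then there is a circuit $C'$ with $\|\Pi C'\Pi-{\rm pol}(A)\|\le\eta$.
It has $O(1)$ extra ancillas, and it consists of $O(\delta^{-1}\log(1/\eta))$ uses of $C$, $C^\dagger$, NOT gates controlled by $\Pi$, and one-qubit gates.
\end{itemize}

\section{Unitary equivalence for components of arbitrary dimensions}

Let ${\bf d},{\bf d}'$ be two factorisations of $N$, possibly of different lengths.
We denote by $n_a$ the number of entries of ${\bf d}$ that are congruent to $a$ modulo 4, and by $n'_a$ the same number for ${\bf d}'$.

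\begin{proposition}\label{class}
Let $|\zeta|=1$.
\begin{itemize}
\item[(1)]
$F({\bf d}')$ is unitarily equivalent to $\zeta F({\bf d})$ if and only if $\zeta=\pm1$, $n_0+n_2=n_0'+n_2'$, and one of the following holds:
\begin{eqnarray}\label{cases}
&&n_2>0\;\;{\rm and}\;\;n_2'>0;\nonumber\\
&&n_2=n_2'=0\;\;{\rm and}\;\;\zeta=i^{n_3'-n_3}.
\end{eqnarray}
\item[(2)]
If $N$ is odd, $F({\bf d}')$ is unitarily equivalent to exactly one of $\pm F({\bf d})$.
\end{itemize}
\end{proposition}
\begin{proof}
\begin{itemize}
\item[(1)]
We have ${\rm Tr}F({\bf d})^2=2^{n_0+n_2}$.
The traces of the squares therefore agree exactly when $\zeta^2=1$ and $n_0+n_2=n_0'+n_2'$.
By Eq.(\ref{gauss}), ${\rm Tr}F({\bf d})$ is zero if $n_2>0$, and $(1+i)^{n_0}i^{n_3}$ otherwise.
So the traces then agree exactly in the cases of Eq.(\ref{cases}), and Eq.(\ref{mult}) completes the proof.
\item[(2)]
There are no even factors, and $N\equiv(-1)^{n_3}\equiv(-1)^{n'_3}$ (mod 4).
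Hence $i^{n_3'-n_3}=\pm1$.
\end{itemize}
\end{proof}

For $n$ components of odd dimension $d$, the sign that relates $F_G$ to $F_L$ is
\begin{eqnarray}\label{sign}
\zeta=(-1)^{\lfloor n/2\rfloor(d-1)/2}.
\end{eqnarray}
The condition $\zeta=1$ is the criterion of \cite{LV}.
A different equivalence of the matrices $F({\bf d})$, by independent permutations of rows and columns, was classified in \cite{Ta}.

\section{Decompositions of the global Fourier transform}

For a positive integer $M$ let
\begin{eqnarray}
I(M)=\left\{-\frac{M-1}{2},-\frac{M-3}{2},...,\frac{M-1}{2}\right\}.
\end{eqnarray}
Its $M$ elements are integers for odd $M$, and lie in ${\mathbb Z}+\frac12$ for even $M$.
Let $K(M)$ be the $M^2$-dimensional space of functions on the grid $I(M)\times I(M)$.
The quarter turn of the grid is the permutation matrix
\begin{eqnarray}
(R_M\phi)(x,p)=\phi(-p,x).
\end{eqnarray}
We will reduce $F_N$ to quarter turns and a matrix of bounded size.

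\subsection{Removal of a square factor}

The first reduction is a finite Zak transform \cite{Z}.
It is a special case of the block structure in \cite{A1,A2}.
We include the calculation because we need the exact phases.

\begin{proposition}\label{zak}
Let $N=qm^2$ with $m$ odd.
Define ${\cal Z}:H(N)\to K(m)\otimes H(q)$ by
\begin{eqnarray}\label{Z}
({\cal Z}f)(x,p;y)=\frac{\omega_N(-xp/2)}{\sqrt m}\sum_{\substack{j\in{\mathbb Z}(N)\\ j\equiv x+my\;({\rm mod}\;mq)}}\omega_N(pj)f(j).
\end{eqnarray}
Then ${\cal Z}$ is a fast unitary and ${\cal Z}F_N{\cal Z}^\dagger=R_m\otimes F_q$.
\end{proposition}
\begin{proof}
Fix representatives for $y\in{\mathbb Z}(q)$, and write $j=x+my+mqt$ with $t\in{\mathbb Z}(m)$.
Then ${\cal Z}$ is the transform $F_m$ from $t$ to $p$, followed by the phase $\omega_N[p(x/2+my)]$.
So it is unitary, and it is fast by (T1), (T2).

We insert $F_Nf$ in Eq.(\ref{Z}).
The sum over $t$ of $\omega_N[(p+k)j]$ vanishes unless $k\equiv-p$ (mod $m$).
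If $k\equiv-p+my'$ (mod $mq$), this sum equals $m\,\omega_N(xp)\omega_N(xk)\omega_q(yy')$.
Therefore
\begin{eqnarray}
({\cal Z}F_Nf)(x,p;y)&=&\sqrt{\frac mN}\,\omega_N(xp/2)\sum_{y'}\omega_q(yy')\sum_{k\equiv-p+my'}\omega_N(xk)f(k)\nonumber\\
&=&\frac{1}{\sqrt q}\sum_{y'}\omega_q(yy')({\cal Z}f)(-p,x;y').
\end{eqnarray}
\end{proof}

\subsection{Removal of a square summand}

The second reduction needs no divisor of $N$.
Let
\begin{eqnarray}\label{range}
N=b+M^2;\;\;\;M\;{\rm even};\;\;\;\frac1{10}\le\frac{M^2}{N}\le\frac9{10}.
\end{eqnarray}
We define $T:H(b)\to H(N)$ and $E:H(N)\to K(M)$ by
\begin{eqnarray}
&&(Tf)(v)=\left(\frac{2b}{N}\right)^{1/4}\sum_{k\in{\mathbb Z}}\exp\left[-\frac{\pi(Nk-Mv)^2}{bN}\right]f(v-Mk);\label{T}\\
&&(Ef)(x,p)=\left(\frac2N\right)^{1/4}\omega_{M^2}\left(\frac{Nxp}{2}\right)\sum_{v\in{\mathbb Z}}\gamma_p(v)\omega_M(xv)f(v);\;\;\;
\gamma_p(v)=\exp\left[-\frac{\pi(Mv+Np)^2}{M^2N}\right].\label{E}
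\end{eqnarray}
The shift $(v,k)\to(v+N,k+M)$ fixes $Nk-Mv$ and increases $v-Mk$ by $b$, so $Tf$ has period $N$.
The map $E$ gives the overlaps of $f$ with a square grid of coherent states.
We combine the two maps in the $N\times N$ matrix
\begin{eqnarray}
G=\begin{pmatrix}T&E^\dagger\end{pmatrix}:H(b)\oplus K(M)\to H(N).
\end{eqnarray}

\begin{proposition}\label{split}
Under the conditions of Eq.(\ref{range}):
\begin{itemize}
\item[(1)] $F_NT=TF_b$, $EF_N=R_ME$ and $ET=0$.
\item[(2)] $\|G^\dagger G-{\bf 1}\|\le5/6$.
\item[(3)] The unitary $W={\rm pol}(G)$ satisfies
\begin{eqnarray}\label{W}
F_N=W(F_b\oplus R_M)W^\dagger.
\end{eqnarray}
\end{itemize}
\end{proposition}
\begin{proof}
\begin{itemize}
\item[(1)]
We represent $f\in H(N)$ by the entire function
\begin{eqnarray}
\Phi_Nf(z)=\sum_{v\in{\mathbb Z}}f(v)\exp\left(-\frac{\pi v^2}{N}+2\pi ivz\right).
\end{eqnarray}
The map $\Phi_N$ is injective, by uniqueness of Fourier coefficients.
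Eq.(\ref{poisson}) with $\alpha=1/N$, $c=0$, $w=z+k/N$ gives
\begin{eqnarray}\label{rot}
\Phi_NF_Nf(z)=\sum_{k\in{\mathbb Z}}f(k)\exp[-\pi N(z+k/N)^2]=\exp(-\pi Nz^2)\Phi_Nf(iz).
\end{eqnarray}
For $N=1$ this says that $\vartheta(z)=\sum_k\exp(-\pi k^2+2\pi ikz)$ obeys $\vartheta(z)=\exp(-\pi z^2)\vartheta(iz)$.

For $v=u+Mk$ we have the identity
\begin{eqnarray}
k^2+\frac{u^2}{b}=\frac{v^2}{N}+\frac{(Nk-Mv)^2}{bN}.
\end{eqnarray}
Multiplying the two series, we get
\begin{eqnarray}\label{prod}
\Phi_NTf(z)=(2b/N)^{1/4}\vartheta(Mz)\Phi_bf(z).
\end{eqnarray}
By Eqs(\ref{rot}), (\ref{prod}), both $\Phi_NF_NTf(z)$ and $\Phi_NTF_bf(z)$ equal
$(2b/N)^{1/4}\exp(-\pi Nz^2)\vartheta(iMz)\Phi_bf(iz)$.
Hence $F_NT=TF_b$.

Expanding the square in $\gamma_p$, we find
\begin{eqnarray}\label{eval}
(Ef)(x,p)=\left(\frac2N\right)^{1/4}\exp\left[-\frac{\pi N(p^2-ixp)}{M^2}\right]\Phi_Nf\left(\frac{x+ip}{M}\right).
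\end{eqnarray}
Now $p^2-ixp+(x+ip)^2=x^2+ixp$ and $i(x+ip)=-p+ix$.
So Eq.(\ref{rot}) gives $(EF_Nf)(x,p)=(Ef)(-p,x)$.

Since $M$ is even, $x,p\in{\mathbb Z}+\frac12$.
Then $\vartheta(x+ip)=\exp(\pi p^2)\sum_k(-1)^k\exp[-\pi(k+p)^2]$.
This is zero, because the terms $k$ and $-k-2p$ cancel.
Eqs(\ref{prod}), (\ref{eval}) now give $ET=0$.

\item[(2)]
By part (1), $G^\dagger G=T^\dagger T\oplus EE^\dagger$.
Let
\begin{eqnarray}
\beta(\theta)=\sum_{(r,s)\in{\mathbb Z}^2\setminus\{0\}}\exp\left[-\frac{\pi(r^2+s^2)}{2\theta}\right].
\end{eqnarray}
For $0<\theta\le9/10$ we have $\tau=\exp[-\pi/(2\theta)]<0.175$.
Since $r^2\ge3r-2$ for integers $r$,
\begin{eqnarray}\label{beta}
\beta(\theta)\le\left(1+\frac{2\tau}{1-\tau^3}\right)^2-1<1.352^2-1<\frac56.
\end{eqnarray}

We expand $\|Tf\|^2$ as a sum over $v\in{\mathbb Z}(N)$ and two indices $k$, $k+r$, and we put $u=v-Mk$.
The summand is invariant under $(v,k)\to(v+N,k+M)$, that is under $(u,k)\to(u+b,k+M)$.
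We may therefore sum over $u\in{\mathbb Z}(b)$ and $k,r\in{\mathbb Z}$.
Since $Nk-Mv=bk-Mu$, we get
\begin{eqnarray}
\|Tf\|^2=\sqrt{\frac{2b}{N}}\sum_{u,r}f(u)^*f(u-Mr)\exp\left(-\frac{\pi Nr^2}{2b}\right)
\sum_k\exp\left[-\frac{2\pi b}{N}\left(k+\frac{Nr/2-Mu}{b}\right)^2\right].
\end{eqnarray}
Applying Eq.(\ref{poisson}) to the sum over $k$ gives
\begin{eqnarray}\label{gram}
T^\dagger T=\sum_{r,s\in{\mathbb Z}}\exp\left[-\frac{\pi N(r^2+s^2)}{2b}\right]\omega_b\left(\frac{Nrs}{2}\right)Z^{-Ms}X^{Mr},
\end{eqnarray}
where $X,Z$ act on $H(b)$.
They are unitary, so $\|T^\dagger T-{\bf 1}\|\le\beta(b/N)$.

The element of $EE^\dagger$ in row $(x,p)$ and column $(x',p')$ is
\begin{eqnarray}
\omega_{M^2}\left[\frac{N(xp-x'p')}{2}\right]\sqrt{\frac2N}\sum_{t\in{\mathbb Z}}\omega_M(-Nx't)\sum_{v\in{\mathbb Z}}\gamma_p(v)\gamma_{p'+Mt}(v)\omega_M[(x-x')v].
\end{eqnarray}
For $p''=p'+Mt$ and $c=N(p+p'')/(2M)$ we have
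\begin{eqnarray}
\gamma_p(v)\gamma_{p''}(v)=\exp\left[-\frac{\pi N(p-p'')^2}{2M^2}\right]\exp\left[-\frac{2\pi(v+c)^2}{N}\right].
\end{eqnarray}
We use Eq.(\ref{poisson}) with $\alpha=2/N$ and $w=(x-x')/M$.
The matrix element becomes a sum over $s,t\in{\mathbb Z}$ of terms with modulus
\begin{eqnarray}
\exp\left\{-\frac{\pi N}{2M^2}\left[(x-x'-Ms)^2+(p-p'-Mt)^2\right]\right\}.
\end{eqnarray}
The term with $(x',p')=(x,p)$ and $s=t=0$ equals $1$.
For fixed $(x,p)$, the pair $(x-x'-Ms,\,p-p'-Mt)$ runs once through ${\mathbb Z}^2$.
So every absolute row sum of the Hermitian matrix $EE^\dagger-{\bf 1}$ is at most $\beta(M^2/N)$, and this also bounds its norm.
Both $b/N$ and $M^2/N$ are at most $9/10$, and Eq.(\ref{beta}) applies.

\item[(3)]
By part (2), the square matrix $G$ is invertible.
By part (1), $F_NG=G(F_b\oplus R_M)$.
Since $F_N$ and $F_b\oplus R_M$ are unitary, $G^\dagger G$ commutes with $F_b\oplus R_M$.
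So does $(G^\dagger G)^{-1/2}$, and Eq.(\ref{W}) follows.
\end{itemize}
\end{proof}

\begin{remark}
The link between theta functions and the finite Fourier transform is classical \cite{AT}.
Gaussian sums of the type in Eq.(\ref{gram}) were inverted by Boca \cite{Bo}, who used Rieffel's bimodules to construct Fourier invariant projections in rotation algebras.
Walters studied the corners cut out by such projections \cite{W1}, and projections whose traces involve sums of squares \cite{W2}.
Gaussian resampling between Fourier transforms of different orders was used by Harvey and van der Hoeven \cite{HvdH}.
Proposition \ref{split} builds on these ideas.
The feature that we need is that the coherent states and their orthogonal complement are both given by explicit, well conditioned maps, and that the complement carries exactly $F_b$.
This allows the step to be repeated inside a circuit.
\end{remark}

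\subsection{A circuit for the splitting}

\begin{proposition}\label{fastW}
The unitaries $W$, for all $N,M$ that satisfy Eq.(\ref{range}), are fast.
\end{proposition}
\begin{proof}
We first take a Fourier transform out of $E$.
We have $E=QS$, where for $y\in{\mathbb Z}(M)$ and $x,p\in I(M)$
\begin{eqnarray}
&&(Sf)(y,p)=\left(\frac{2M^2}{N}\right)^{1/4}\sum_{v\in y+M{\mathbb Z}}\gamma_p(v)\omega_M(v/2)f(v);\nonumber\\
&&(Q\phi)(x,p)=\frac{\omega_{M^2}(Nxp/2)}{\sqrt M}\sum_y\omega_M[(x-1/2)y]\phi(y,p).
\end{eqnarray}
$Q$ is a fast unitary by (T1), (T2).
Let $G_0=\begin{pmatrix}T&S^\dagger\end{pmatrix}$.
Then $W={\rm pol}(G_0)({\bf 1}\oplus Q^\dagger)$ and $\|G_0^\dagger G_0-{\bf 1}\|\le5/6$.
It remains to implement ${\rm pol}(G_0)$.
We number the columns of $G_0$ from $0$ to $N-1$, using (T1).

{\em Truncation.}
$G_0$ is a sum of terms $w\ket{\rm row}\bra{\rm column}$ of two types.
We attach a number $h$ to each term.
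\begin{itemize}
\item
The terms of $T$ are the pairs $(v,k)\in{\mathbb Z}^2$ modulo $(N,M)$, and $h=Nk-Mv$.
The terms in row $v$ have $h=Nk-Mv$, and those in column $u$ have $h=bk-Mu$.
In both cases there is one term for each $k\in{\mathbb Z}$.
\item
The terms of $S^\dagger$ are the pairs $(v,p)\in{\mathbb Z}\times I(M)$, and $h=Mv+Np$.
In row $v_0$ we have $v=v_0+Nt$ and $h=Mv_0+N(p+Mt)$, where $p+Mt$ runs once through ${\mathbb Z}+\frac12$.
In column $(y,p)$ we have $v=y+Mt$ and $h=My+Np+M^2t$, with $t\in{\mathbb Z}$.
\end{itemize}
So in each row the values of $h$ form two arithmetic progressions with step $N$, one for each type.
In each column they form one progression with step $\Delta=b$ or $\Delta=M^2$, and $\Delta\ge N/10$.
Every term has $|w|\le2^{1/4}\exp(-\pi h^2/N^2)$.

We discard the terms with $|h|>\lambda N$.
The absolute row and column sums of the discarded part, and hence its norm, are $O[\exp(-\pi\lambda^2)]$.
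Let $0<\eta\le1/100$.
We take $\lambda=O(\sqrt{\log(1/\eta)})$ and evaluate the remaining weights to $O(\log(1/\eta))$ bits.
This gives a matrix $G_1$ with $\|G_1-G_0\|\le\eta$.
Then $\|G_1^\dagger G_1-{\bf 1}\|<7/8$, so the singular values of $G_1$ exceed $1/3$.
The binomial series for the inverse square root gives $\|{\rm pol}(G_1)-{\rm pol}(G_0)\|=O(\eta)$.

{\em A circuit that contains $G_1$ as a block.}
A retained term is specified by its column and the label $\lfloor h/\Delta\rfloor$.
It is also specified by its row and a label made of its type and $\lfloor h/N\rfloor$.
Both kinds of label fit in a register with $B=O(\lambda)$ values, where $B$ is a power of two.
By the above formulas for $h$, a bounded number of arithmetic operations converts either description into the other.
Let $C$ be the following circuit, which acts on an index register, the label register, a flag qubit and work qubits:
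\begin{itemize}
\item[(i)] Apply Hadamard gates to the label register.
\item[(ii)] If the pair (column, label) is a retained term, rotate the flag so that $\ket0$ has amplitude $w/2$. Otherwise flip the flag to $\ket1$.
\item[(iii)] Apply a reversible circuit that, for retained terms, replaces (column, label) by (row, label) and clears its work qubits.
\item[(iv)] Apply Hadamard gates to the label register.
\end{itemize}
Let $\Pi$ project on the states with index less than $N$ and all other qubits zero.
Each retained term contributes $w/(2B)$ to the corresponding element of $\Pi C\Pi$.
The other pairs contribute nothing, because their flag is $\ket1$.
Thus $\Pi C\Pi=G_1/(2B)$.

{\em The polar factor.}
We apply (T3) with $\delta=1/(6B)$.
With $O(\log^{3/2}(1/\eta))$ uses of $C$ and $C^\dagger$, we get a unitary $C'$ such that $\|\Pi C'\Pi-{\rm pol}(G_0)\|=O(\eta)$.
Since ${\rm pol}(G_0)$ is unitary, the part of the output outside the range of $\Pi$ has norm $O(\sqrt\eta)$.
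We take $\eta$ to be a small constant times $\epsilon^2$.
By (T1), both $C$ and the NOT gate controlled by $\Pi$ obey bounds of the form in Eq.(\ref{cost}), and therefore so does $C'$.
\end{proof}

\section{Efficient equivalence of local and global Fourier transforms}

Proposition \ref{split} requires the square to be comparable to the remainder.
The following consequence of the four-square theorem shows that eight such steps are enough.

\begin{proposition}\label{squares}
There is a constant $N^*$ such that every $N\ge N^*$ can be written as
\begin{eqnarray}
N=qm^2+M_1^2+...+M_8^2,
\end{eqnarray}
where $1\le q\le8$, $m$ is odd, the $M_j$ are positive and even, and the partial sums $N_j=qm^2+M_1^2+...+M_j^2$ satisfy $1/10\le M_j^2/N_j\le9/10$ for $j=1,...,8$.
\end{proposition}
\begin{proof}
Choose $q\equiv N$ (mod 8).
Let $m$ be the largest odd integer with $qm^2\le N/9$, and let $a=\lfloor\sqrt N/6\rfloor$.
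Since $m^2\equiv1$ (mod 8), we have $N-qm^2-32a^2=8s$ for an integer $s\ge0$, and $s=O(\sqrt N)$.
By Lagrange's theorem $s=x_1^2+...+x_4^2$, where $x_r=O(N^{1/4})$.
We put
\begin{eqnarray}
M_{2r-1}=2(a+x_r);\;\;\;M_{2r}=2(a-x_r);\;\;\;r=1,...,4.
\end{eqnarray}
Then $\sum_jM_j^2=32a^2+8s$, as required.
Each of the nine summands is $(N/9)[1+O(N^{-1/4})]$.
Hence $M_j^2/N_j=1/(j+1)+O(N^{-1/4})$, and $1/(j+1)$ lies between $1/9$ and $1/2$.
\end{proof}

We now prove the main result.

\begin{proposition}\label{main}
The following hold, with constants in Eq.(\ref{cost}) that do not depend on the number of components or on their dimensions.
\begin{itemize}
\item[(1)]
For every ${\bf d}$ there is a fast unitary $V({\bf d})$ such that
\begin{eqnarray}
V({\bf d})^\dagger F({\bf d})V({\bf d})=\Lambda[F({\bf d})].
\end{eqnarray}
\item[(2)]
If $F({\bf d}')$ is unitarily equivalent to $\zeta F({\bf d})$, there is a fast unitary $U$ such that
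\begin{eqnarray}
F({\bf d}')=\zeta\,UF({\bf d})U^\dagger.
\end{eqnarray}
In particular, $F_G=\pm UF_LU^\dagger$ with a fast $U$, for every multipartite system of odd dimension.
\end{itemize}
\end{proposition}
\begin{proof}
\begin{itemize}
\item[(1)]
We first note that two sorted forms $\Lambda,\Lambda'$ can be merged.
The index set of $\Lambda\oplus\Lambda'$ consists of 8 intervals on which the eigenvalue is constant, and that of $\Lambda\otimes\Lambda'$ consists of 16 such rectangles.
To sort an index, we find its block by comparisons, compute its position in the block row by row, and add a precomputed offset.
The inverse needs comparisons, subtractions and one division.
So the sorting permutations are fast by (T1).

Next we diagonalise $R_M$.
Every nonzero point of the grid is obtained in a unique way from a point of the rectangle $x>0$, $p\ge0$ by $k\in{\mathbb Z}(4)$ quarter turns.
After this fast relabelling, $R_M$ is a cyclic shift of $k$, apart from a fixed origin when $M$ is odd.
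Applying $F_4$ to $k$ and sorting, we bring $R_M$ to sorted form by a fast unitary.

We now consider a single $F_N$.
The finitely many cases $N<N^*$ have exact circuits of bounded size.
For $N\ge N^*$ we use proposition \ref{squares}.
We apply propositions \ref{split} and \ref{fastW} to $N_8=N,N_7,...,N_1$, and then proposition \ref{zak} to the remainder $qm^2$.
A product of nine fast unitaries thus transforms $F_N$ into
\begin{eqnarray}\label{normal}
(R_m\otimes F_q)\oplus R_{M_1}\oplus...\oplus R_{M_8}.
\end{eqnarray}
Since $q\le8$, a circuit of bounded size diagonalises $F_q$.
By the two preceding paragraphs, a fast unitary brings the matrix in Eq.(\ref{normal}) to sorted form.

For general ${\bf d}$ we diagonalise the $n$ factors in parallel, each with error $\epsilon/n$.
Since $n\le\ell$ and $\sum_r\lceil\log_2d_r\rceil\le2\ell$, the total cost obeys Eq.(\ref{cost}).
We then merge the sorted forms along a balanced binary tree.
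It has $\lceil\log_2n\rceil$ levels, and each level consists of exact sorting permutations on disjoint registers with $O(\ell)$ qubits in total.
This also obeys Eq.(\ref{cost}).

\item[(2)]
By proposition \ref{class}, $\zeta=\pm1$.
If $\zeta=1$, the two sorted forms are equal and we take $U=V({\bf d}')V({\bf d})^\dagger$.
If $\zeta=-1$, a cyclic shift $Y$ of the indices transforms $-\Lambda[F({\bf d})]$ into $\Lambda[F({\bf d}')]$, and we take $U=V({\bf d}')YV({\bf d})^\dagger$.
\end{itemize}
\end{proof}

\begin{remark}
The identities in proposition \ref{main} are exact, and $\epsilon$ enters only in the circuits.
The construction does not use the prime factors of the $d_r$.
Its only number theoretic input is a representation as a sum of four squares, which can be found in expected polynomial time \cite{RS}.
\end{remark}

\section{Components of equal odd dimension}

In this section $d_0=...=d_{n-1}=d$ is odd and $n\ge2$.
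As in \cite{LV}, the digits in Eq.(\ref{digits}) are taken in $I(d)$.
We denote by $u_s$ the diagonal operator that gives the digit in qudit $s$, and we put $\nu=\lfloor n/2\rfloor$.

\subsection{An exact circuit}

\begin{proposition}\label{exact}
With $\zeta$ as in Eq.(\ref{sign}), $F_G=\zeta UF_LU^\dagger$, where $U$ is a product of $3n^2/8+O(n)$ one- and two-qudit gates on the $n$ qudits.
\end{proposition}
\begin{proof}
We use proposition \ref{zak} with $m=d^\nu$ and $q=d^{n-2\nu}$.
The first $\nu$ qudits hold $x$, the last $\nu$ hold $t$, and for odd $n$ the middle one holds $y$.
We store the digit $p_r$ of the output $p=\sum_rp_rd^r$ in qudit $n-1-r$.
Expanding $\omega_m(pt)\omega_N[p(x/2+my)]$ in digits gives the following circuit for ${\cal Z}$.
For $s'=n-1,...,n-\nu$ in this order, we apply $F_d$ to qudit $s'$ and then the gates
\begin{eqnarray}\label{gates}
\exp\left(2\pi i\,c_su_su_{s'}d^{s-s'-1}\right);\;\;\;s=0,...,s'-1,
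\end{eqnarray}
where $c_s=1/2$ for $s<\nu$ and $c_s=1$ otherwise.
These are the first $\nu$ stages of the usual circuit for $F_G$, with some angles halved.
They contain $3n^2/8+O(n)$ gates.

With digits in $I(d)$, a number is negated by negating each digit.
Hence ${\cal Z}F_G{\cal Z}^\dagger$ acts as $R_d$ on each pair of qudits $(r,n-1-r)$ with $r<\nu$, and as $F_d$ on the middle qudit if there is one.
We have ${\rm Tr}R_d={\rm Tr}R_d^2=1$.
By Eqs(\ref{gauss}), (\ref{mult}) there is a two-qudit gate $J$, independent of $n$, with
\begin{eqnarray}
R_d=(-1)^{(d-1)/2}J(F_d\otimes F_d)J^\dagger.
\end{eqnarray}
Let ${\cal J}$ apply $J$ to each of the $\nu$ pairs.
Any permutation $P$ of the qudits commutes with $F_L$.
So the proposition holds with
\begin{eqnarray}\label{U}
U={\cal Z}^\dagger{\cal J}P.
\end{eqnarray}
For use below, we take $P$ to be the product of the swaps of qudits $r+1$ and $n-1-r$, over all even $r$ with $0\le r\le\nu-2$.
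\end{proof}

\subsection{Entanglement of the change of basis}

We cut the chain between qudits $k-1$ and $k$, where $1\le k\le n-1$, and we put $\kappa=\min(k,n-k)$.
The Schmidt rank of an operator is the least number of terms needed to write it as $\sum_jA_j\otimes B_j$ across the cut.
It is submultiplicative.
We denote by ${\rm rk}_\epsilon(U)$ the least Schmidt rank of an operator within distance $\epsilon$ of $U$.

\begin{proposition}\label{ent}
Let $0<\epsilon\le1/4$. For every cut:
\begin{itemize}
\item[(1)]
Every unitary $U$ with $F_G=\pm UF_LU^\dagger$ has ${\rm rk}_\epsilon(U)\ge\frac45d^\kappa$.
\item[(2)]
The unitary in Eq.(\ref{U}) has ${\rm rk}_\epsilon(U)=O[d^{\kappa+3}\log(1/\epsilon)]$, with an absolute constant.
\end{itemize}
\end{proposition}
\begin{proof}
\begin{itemize}
\item[(1)]
$F_G$ has $d^{2\kappa}$ equal Schmidt coefficients \cite{Ni,Ty}.
To see this, let $a=d^k$, $a'=d^{n-k}$ and write
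\begin{eqnarray}
\omega_N[(j+aj')(l+al')]=\omega_N(jl)\,\omega_{a'}(jl')\omega_{a'}(lj')\,\omega_N(a^2j'l').
\end{eqnarray}
We regard this as a matrix with rows $(j,l)$ and columns $(l',j')$.
Up to phases of rows and columns, it is the tensor square of the $a\times a'$ matrix $\omega_{a'}(jl')$.
One of $a,a'$ divides the other, so the latter matrix has $d^\kappa$ equal nonzero singular values.

Let $\|U'-U\|\le1/4$, where $U'$ has Schmidt rank $\varrho$.
Then $\pm U'F_LU'^\dagger$ has Schmidt rank at most $\varrho^2$, and it is within distance $9/16$ of $F_G$.
Its squared Hilbert-Schmidt distance from $F_G$ is therefore at most $N(9/16)^2$.
By the Eckart-Young theorem this squared distance is at least $N(1-\varrho^2/d^{2\kappa})$.
Hence $\varrho\ge\frac45d^\kappa$.

\item[(2)]
At most $\lceil\kappa/2\rceil$ of the swaps in $P$ cross the cut, so $P$ has Schmidt rank at most $d^{\kappa+1}$.
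The gates in $P^\dagger{\cal J}P$ act on the pairs $\{r,r+1\}$ and $\{n-2-r,n-1-r\}$ for even $r\le\nu-2$, and on $\{\nu-1,n-\nu\}$ if $\nu$ is odd.
These pairs span disjoint intervals, so at most one of them crosses the cut.
Hence ${\cal J}P$ has Schmidt rank at most $d^{\kappa+3}$.

For ${\cal Z}$ we use the idea behind the small entanglement of the Fourier circuit without digit reversal \cite{CSW}.
The gates in Eq.(\ref{gates}) that cross the cut can be postponed until all stages with $s'\ge k$ are complete.
Their product is $\exp(2\pi i\,\xi\otimes\xi')$, where
\begin{eqnarray}
\xi=\sum_{s<k}c_su_sd^{s-k};\;\;\;\xi'=\sum_{s'\ge\max(k,n-\nu)}u_{s'}d^{k-1-s'}.
\end{eqnarray}
Since $\|u_s\|=(d-1)/2$, both operators have norm at most $1/2$.
So $O(\log(1/\epsilon))$ terms of the exponential series give error at most $\epsilon$, and each term is a product across the cut.
All other gates in ${\cal Z}$ act on one side.
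Thus ${\rm rk}_\epsilon({\cal Z})=O(\log(1/\epsilon))$, and the bound follows from Eq.(\ref{U}).
\end{itemize}
\end{proof}

\begin{remark}\label{opt}
Suppose that a circuit with $g$ two-qubit gates acts on the registers of the $n$ qudits and on ancillas, and implements such a $U$ with error $1/4$.
Its block with the ancillas in $\ket0$ has Schmidt rank at most $4^g$.
Part (1) at the middle cut gives $4^g\ge\frac45d^{\lfloor n/2\rfloor}$, so $g=\Omega(\log N)$.
The size in proposition \ref{main} is therefore optimal up to the factor $\log^c(\ell/\epsilon)$.
\end{remark}

\section{Examples}

Below we list the multiplicities of the eigenvalues $1,i,-1,-i$ in this order.

\begin{example}
Two qutrits are the main example of inequivalence in \cite{LV}.
Proposition \ref{zak} transforms $F_9$ into the quarter turn of a $3\times3$ grid.
This has one fixed point and two orbits of length four, so the multiplicities are $(3,2,2,2)$.
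The eigenvalues of $F_3$ are $1,i,-1$, so $F_3\otimes F_3$ has multiplicities $(2,2,3,2)$.
Thus $F_G$ is equivalent to $-F_L$.
\end{example}

\begin{example}
For components of different dimensions, proposition \ref{class} allows four outcomes.
For ${\bf d}=(3,5)$, $F_G$ is equivalent to $F_L$ but not to $-F_L$.
For ${\bf d}=(3,7)$ it is equivalent to $-F_L$ but not to $F_L$.
For ${\bf d}=(2,3)$ it is equivalent to both.
For ${\bf d}=(3,4)$, and whenever two components have even dimension, it is not equivalent to any multiple of $F_L$.
\end{example}

\begin{example}
The prime $N=7$ has no square factor, but $7=3+2^2$ satisfies Eq.(\ref{range}).
Proposition \ref{split} gives $F_7=W(F_3\oplus R_2)W^\dagger$.
The multiplicities are $(1,1,1,0)+(1,1,1,1)=(2,2,2,1)$, in agreement with ${\rm Tr}F_7=i$.
\end{example}

\section{Discussion}

We have shown that for Fourier transforms of multipartite systems, unitary equivalence and efficient unitary equivalence are the same relation.
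This holds for any number of components and for any dimensions.
The main step is Eq.(\ref{W}), which splits the Fourier transform along a sum $N=b+M^2$.
The usual fast Fourier transforms split it along a product, and so they depend on the divisors of $N$.

For the comparison of the local and global descriptions, the results have three consequences:
\begin{itemize}
\item
An overall sign drops out of the map $\rho\to F\rho F^\dagger$.
For odd $N$, the local and global transforms therefore always act on density matrices in the same way, up to a fast change of basis.
An obstruction that is more than a phase needs a component of even dimension (proposition \ref{class}).
\item
The change of basis must be highly entangling.
For fixed odd $d$ and fixed $\epsilon$, the least value of $\log{\rm rk}_\epsilon(U)$ is half the logarithm of the Schmidt rank of $F_G$, up to an additive constant.
One circuit attains this at all cuts (proposition \ref{ent}).
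\item
The two phase space formalisms of \cite{LV} remain different.
The $d$-th power of a local displacement is a scalar, while this fails for the global unit displacement when $n\ge2$.
So no $U$ maps one set of displacement operators to the other.
\end{itemize}

Proposition \ref{main} also gives coherent access to a complete, labelled, orthonormal eigenbasis of the quantum Fourier transform of any order.
This basis is not designed to approximate Hermite functions, so it does not replace the transforms in \cite{JI,GKL}.
We have not optimised the exponent $c$ in Eq.(\ref{cost}).
We leave open whether exact circuits of size polynomial in $\log N$ exist for all $N$.

\subsection*{Data availability statement}
All results are analytical, and the work involves no data or numerical simulations.

\begin{thebibliography}{99}
\bibitem{LV}
C. Lei, A. Vourdas, `Unitarily inequivalent local and global Fourier transforms in multipartite quantum systems', arXiv preprint (January 2023)
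\bibitem{MP}
J.H. McClellan, T.W. Parks, `Eigenvalue and eigenvector decomposition of the discrete Fourier transform', IEEE Trans. Audio Electroacoust. 20, 66 (1972)
\bibitem{AT}
L. Auslander, R. Tolimieri, `Is computing with the finite Fourier transform pure or applied mathematics?', Bull. Amer. Math. Soc. 1, 847 (1979)
\bibitem{GH}
S. Gurevich, R. Hadani, `On the diagonalization of the discrete Fourier transform', arXiv:0808.3281
\bibitem{KK}
A. Kuznetsov, M. Kwa\'snicki, `Minimal Hermite-type eigenbasis of the discrete Fourier transform', J. Fourier Anal. Appl. 25, 1053 (2019)
\bibitem{KR}
A. Klappenecker, M. R\"otteler, `Engineering functional quantum algorithms', Phys. Rev. A67, 010302 (2003)
\bibitem{FP}
E. Floratos, A. Pavlidis, `A novel finite fractional Fourier transform and its quantum circuit implementation on qudits', arXiv:2409.05759
\bibitem{JI}
S. Jain, V. Iyer, R.D. Somma, N. Bao, S.P. Jordan, `Efficient quantum Hermite transform', arXiv:2510.04929
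\bibitem{GKL}
C. Guan, A. Katiyar, S. Luo, `Efficient quantum Hermite transform via circular modes', arXiv:2612.19632
\bibitem{Z}
J. Zak, `Finite translations in solid-state physics', Phys. Rev. Lett. 19, 1385 (1967)
\bibitem{A1}
D.M. Appleby, I. Bengtsson, S. Brierley, M. Grassl, D. Gross, J.-\AA. Larsson, `The monomial representations of the Clifford group', arXiv:1102.1268
\bibitem{A2}
D.M. Appleby, I. Bengtsson, S. Brierley, \AA. Ericsson, M. Grassl, J.-\AA. Larsson, `Systems of imprimitivity for the Clifford group', arXiv:1210.1055
\bibitem{SS}
A. Sch\"onhage, V. Strassen, `Schnelle Multiplikation gro{\ss}er Zahlen', Computing 7, 281 (1971)
\bibitem{RT}
J.H. Reif, S.R. Tate, `Optimal size integer division circuits', SIAM J. Comput. 19, 912 (1990)
\bibitem{Be}
C.H. Bennett, `Logical reversibility of computation', IBM J. Res. Dev. 17, 525 (1973)
\bibitem{CW}
R. Cleve, J. Watrous, `Fast parallel circuits for the quantum Fourier transform', Proc. 41st FOCS, 526 (2000)
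\bibitem{Ki}
A.Yu. Kitaev, `Quantum measurements and the Abelian stabilizer problem', arXiv:quant-ph/9511026
\bibitem{HH}
L. Hales, S. Hallgren, `An improved quantum Fourier transform algorithm and applications', Proc. 41st FOCS, 515 (2000)
\bibitem{GSLW}
A. Gily\'en, Y. Su, G.H. Low, N. Wiebe, `Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics', Proc. 51st STOC, 193 (2019); arXiv:1806.01838
\bibitem{Ta}
W. Tadej, `Permutation equivalence classes of Kronecker products of unitary Fourier matrices', arXiv:math/0501233
\bibitem{Bo}
F.P. Boca, `Projections in rotation algebras and theta functions', Commun. Math. Phys. 202, 325 (1999)
\bibitem{W1}
S. Walters, `The K-inductive structure of the noncommutative Fourier transform', arXiv:1706.00076
\bibitem{W2}
S. Walters, `Semiflat orbifold projections', arXiv:1711.01016
\bibitem{HvdH}
D. Harvey, J. van der Hoeven, `Integer multiplication in time $O(n\log n)$', Ann. Math. 193, 563 (2021)
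\bibitem{RS}
M.O. Rabin, J.O. Shallit, `Randomized algorithms in number theory', Comm. Pure Appl. Math. 39, S239 (1986)
\bibitem{Ni}
M.A. Nielsen, `Quantum information theory', arXiv:quant-ph/0011036
\bibitem{Ty}
J. Tyson, `Operator-Schmidt decomposition of the quantum Fourier transform on ${\mathbb C}^{N_1}\otimes{\mathbb C}^{N_2}$', arXiv:quant-ph/0210100
\bibitem{CSW}
J. Chen, E.M. Stoudenmire, S.R. White, `Quantum Fourier transform has small entanglement', PRX Quantum 4, 040318 (2023)
\end{thebibliography}
\end{document}
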